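\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Double-tower solutions from a single bubble]
{Double-tower solutions from a single bubble: a short proof for the higher order prescribed curvature problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the prescribed curvature equation of order $2m$,
\[
D^m\tilde u=\widetilde K\,\tilde u^{m^*-1},\qquad \tilde u>0\quad\text{on }\mathbb S^N,\qquad m^*=\frac{2N}{N-2m},
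\]
with rotationally symmetric $\widetilde K$. Gao, Guo and Hu constructed solutions that concentrate at $2k$ points on two nearby circles. We give a short proof of their theorem. The solution is written as a sum of $2k$ copies of one function, whose equation is a perturbation of that of a single bubble. Only one linear operator, independent of $k$, has to be inverted, and one application of Schauder's theorem produces both the correction and the parameters. We also obtain the optimal rate of convergence of the radius, which corrects an exponent in the original statement.

\vspace{2mm}
\noindent\textbf{Keywords:} Prescribed curvature, polyharmonic operator, double-tower solutions.

\vspace{2mm}
\noindent\textbf{AMS Subject Classification:} 35B33, 35J30, 35J91.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $m\ge1$ be an integer and $m^*=\frac{2N}{N-2m}$. This paper concerns the equation
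\begin{equation}\label{sphere}
D^m\tilde u=\widetilde K\,\tilde u^{m^*-1},\qquad \tilde u>0\quad\text{on }\mathbb S^N,
\end{equation}
in which $\widetilde K$ is rotationally symmetric and
\[
D^m=\prod_{i=1}^m\Big(-\Delta_{\mathbb S^N}+\frac14(N-2i)(N+2i-2)\Big).
\]
We abbreviate
\[
n=N-2m,\qquad p=m^*-1=1+\frac{4m}{n}.
\]
In stereographic coordinates, \eqref{sphere} reads
\begin{equation}\label{flat}
(-\Delta)^m u=K(|y|)u^{p},\qquad u>0,\qquad u\in D^{m,2}(\R^N).
\end{equation}

For $m=1$ this is the prescribed scalar curvature problem. When $K$ has a suitable local maximum at a positive radius, Wei and Yan \cite{WY} found solutions with a large number $k$ of bubbles on a circle. Duan, Musso and Wei \cite{DMW} then placed $2k$ bubbles on two nearby circles, in analogy with the doubling construction of Medina and Musso \cite{MM}.

For general $m$, the solutions with one circle are due to Guo and Li \cite{GL}. Those with two circles, called double-tower solutions, are due to Gao, Guo and Hu \cite{GGH}. Related constructions appear in \cite{CW,DG}. The proofs in \cite{DMW,GGH} invert the linearization at the sum of all the bubbles, uniformly in $k$, and solve a projected problem by contraction. They then expand the reduced energy and two of its derivatives, and conclude by a gradient flow and a min-max argument. Our aim is to prove the theorem of \cite{GGH} without these steps.

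Recall that the bubbles
\[
U_{x,\Lambda}(y)=c_{N,m}\Big(\frac{\Lambda}{1+\Lambda^2|y-x|^2}\Big)^{n/2},\qquad
c_{N,m}=\Big(\prod_{i=-m}^{m-1}(N+2i)\Big)^{\frac n{4m}},
\]
solve \eqref{flat} with $K\equiv1$. Put $U=U_{0,1}$. Bartsch, Weth and Willem \cite{BWW} proved that the solutions of
\begin{equation}\label{kernel}
(-\Delta)^m\phi=pU^{p-1}\phi,\qquad \phi\in D^{m,2}(\R^N),
\end{equation}
are exactly the linear combinations of $Z_0=\frac n2U+y\cdot\nabla U$ and $Z_i=\partial_iU$, $1\le i\le N$. Apart from textbook facts, this is the only result that we quote.

Let $N\ge2m+3$, that is, $n\ge3$. As in \cite{GGH}, we scale so that the local maximum of $K$ lies at $r=1$ and equals $1$. Our assumption is the following.

\medskip
\noindent$(\mathbf K)$: $K$ is bounded and continuous on $[0,\infty)$, and
\[
K(r)=1-c_0|r-1|^l+O(|r-1|^{l+1})\quad\text{as }r\to1,
\]
where $c_0>0$, $2\le l<n$ and $l>\dfrac{n^2}{2n+1}$.

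\medskip
For an integer $k$, set $\mu=\mu_k=k^{\frac n{n-l}}$ and
\begin{gather*}
x_j^\pm=r\Big(\sqrt{1-h^2}\cos\frac{2\pi j}k,\ \sqrt{1-h^2}\sin\frac{2\pi j}k,\ \pm h,\ 0,\dots,0\Big),\qquad 1\le j\le k,\\
W_{r,h,\Lambda}=\sum_{j,\pm}U_{x_j^\pm,\Lambda}.
\end{gather*}
Let $H_{s,k}$ consist of the functions that are even in each of $y_2,\dots,y_N$ and invariant under the rotation of the $(y_1,y_2)$-plane through $2\pi/k$. Fix $\tau\in(0,1]$ and put
\[
\|\omega\|_{*,k}=\sup_{y\in\R^N}\Big(\sum_{j,\pm}\frac{\mu^{n/2}}{(1+\mu|y-x_j^\pm|)^{n/2+\tau}}\Big)^{-1}|\omega(y)|.
\]
This is the norm of \cite{GGH} applied, as it is in their proof, to the dilated function $\mu^{-n/2}\omega(\cdot/\mu)$. Their $\tau$ is slightly larger than $1-l/n$. Finally, define
\begin{gather*}
A=\frac{2c_0}{m^*}\int|y_1|^lU^{m^*},\qquad B_0=c_{N,m}\int U^p,\\
B_1=\frac2{(2\pi)^n}\sum_{j=1}^\infty\frac1{j^n},\qquad
B_2=\frac1{2^n\pi}\int_{\R}\frac{d\eta}{(1+\eta^2)^{n/2}},
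\end{gather*}
and
\begin{equation}\label{constants}
\Lambda_0=\Big(\frac{nB_0B_1}{lA}\Big)^{\frac1{n-l}},\qquad
h_0=\Big(\frac{(n-1)B_2}{nB_1}\Big)^{\frac1{n+1}}.
\end{equation}
Integrals without a domain are taken over $\R^N$.

\begin{theorem}\label{main1}
Let $N\ge2m+3$ and assume $(\mathbf K)$. For every sufficiently large $k$, problem \eqref{flat} has a solution
\[
u_k=W_{r_k,h_k,\Lambda_k\mu_k}+\omega_k,\qquad \omega_k\in H_{s,k}\cap D^{m,2}(\R^N)\cap C(\R^N),
\]
such that, as $k\to\infty$,
\[
|r_k-1|=O(\mu_k^{-2}),\qquad \Lambda_k\to\Lambda_0,\qquad h_kk^{\frac{n-1}{n+1}}\to h_0,\qquad
\|\omega_k\|_{*,k}=O\big(\mu_k^{-\frac l2-\frac ln}\big).
\]
\end{theorem}

On the sphere, this gives the following result.

\begin{theorem}\label{main2}
If $N\ge 2m+3$ and $(\mathbf K)$ holds, then \eqref{sphere} has a sequence of positive nonradial solutions whose energies tend to infinity. Each is invariant under a nontrivial subgroup of $O(3)$.
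\end{theorem}

\begin{remark}\label{compare}
We compare Theorem \ref{main1} with \cite[Theorem 1.1]{GGH}.

(i) Our hypotheses are weaker. We need neither $K\ge0$ nor a bound on $K'$. Also, \cite{GGH} requires $l>l_{N,m}$, where $l_{N,m}/n$ is the positive root of $2(n+1)X^2+(3n+1)X-2n$. At $X=\frac n{2n+1}$ this polynomial equals $-\frac{n(n+1)}{(2n+1)^2}$, so $l_{N,m}>\frac{n^2}{2n+1}$. The value $l=n$, which is printed in their range, has to be excluded because $\mu_k$ is then undefined.

(ii) The rate printed in \cite{GGH} is $|r_k-1|=O(\mu_k^{-l-\sigma})$ for some $\sigma>0$. We do not prove this, because it is false in general: Proposition \ref{sharp} shows that $O(\mu_k^{-2})$ cannot be improved. It appears to be a misprint for $O(\mu_k^{-1-\sigma})$, which is what the argument in \cite{GGH} yields and which Theorem \ref{main1} contains.

(iii) The constants \eqref{constants} are those of \cite{GGH}, except that the formula for $B_0$ there omits the factor $c_{N,m}^{m^*}$ carried by the bubbles.
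\end{remark}

The proof rests on one observation. Let $\Gamma\subset O(3)$ be the group of order $2k$ generated by the above rotation and the reflection $y_3\mapsto-y_3$. For a positive function $v$ put $v_g=v\circ g^{-1}$, $g\in\Gamma$, and suppose that
\begin{equation}\label{idea}
(-\Delta)^mv=Qv^p,\qquad Q=K\,\frac{\big(\sum_g v_g\big)^p}{\sum_g v_g^p}.
\end{equation}
Since $Q$ is $\Gamma$-invariant, $(-\Delta)^mv_g=Qv_g^p$ for every $g$. Summing over $g$ shows that $u=\sum_gv_g$ solves $(-\Delta)^mu=Ku^p$. Now $Q-1$ is small in a weighted sense for \emph{every} $v$ comparable to one of the bubbles. So \eqref{idea} is a perturbation of the one-bubble equation, and the linear theory does not involve $k$. Moreover the correction is pointwise smaller than the bubble. This gives positivity, and makes the nonlinear remainder quadratic even when $p<2$.

The configuration, the scales and the limiting equations for the parameters come from \cite{WY,DMW,GGH}. Some features of the method also have precedents. Del Pino, Musso, Pacard and Pistoia \cite{DMPP} reduce their linear theory to one bubble by splitting the correction into symmetric pieces, using cut-off functions and an additional outer equation. Taliaferro and Zhang \cite{TZ} construct large singular solutions by regarding a sum of bubbles as a solution for a modified curvature. Li, Wei and Xu \cite{LWX} solve their reduced equations by Brouwer's theorem.

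Throughout, the parameters $\xi=(s,\Lambda,t)$ range over the fixed box
\[
\mathscr D=[-1,1]\times[\Lambda_0/2,2\Lambda_0]\times[h_0/2,2h_0],
\]
and they determine
\[
\lambda=\Lambda\mu,\qquad \rho=\lambda+s,\qquad r=\rho/\lambda,\qquad h=t\,k^{-\frac{n-1}{n+1}}.
\]
The integer $k$ is large, and all estimates are uniform in $k$ and $\xi$. We write $\la z\ra=1+|z|$, and $f\asymp g$ if $C^{-1}g\le f\le Cg$. Thus
\[
U\asymp\la z\ra^{-n},\qquad U^{p-1}\asymp\la z\ra^{-4m},\qquad U^p\asymp\la z\ra^{-N-2m},\qquad U^{p+1}\asymp\la z\ra^{-2N}.
\]

Section \ref{sec2} contains the fixed point argument. In Section \ref{sec3} we check that the fixed point is a solution. Appendices \ref{appA} and \ref{appB} treat some elementary sums and integrals. Appendix \ref{appC} justifies Remark \ref{compare}(ii) and is not used in the proofs of the theorems.

\section{Finite dimensional reduction}\label{sec2}

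We begin with the linearized equation at one bubble. Let $G(z)=\gamma_{N,m}|z|^{-n}$ be the fundamental solution of $(-\Delta)^m$. By the Sobolev inequality, if $f\in L^{\frac{2N}{N+2m}}$ then $G*f$ is the unique solution in $D^{m,2}$ of $(-\Delta)^mu=f$. In particular $U=G*U^p$.

Let $X$ be the space of continuous functions that vanish at infinity and are even in each of $z_2,z_4,\dots,z_N$, with the supremum norm. Put $\mathcal Z=\operatorname{span}\{Z_0,Z_1,Z_3\}\subset X$ and
\[
|f|_a=\sup_z\,\la z\ra^a|f(z)|,\qquad \|f\|_a=|f|_a+|\nabla f|_{a+1}.
\]

\begin{lemma}\label{linear}
There is a bounded linear operator $S$ on $X$ with the following property. Let $a>0$, $a\ne n$, and let $f\in X$ with $|f|_{a+2m}<\infty$. Then $\phi=S(G*f)$ satisfies
\[
\|\phi\|_{\min\{a,n\}}\le C_a|f|_{a+2m}.
\]
If in addition $\int fZ=0$ for all $Z\in\mathcal Z$, then $\phi=G*(pU^{p-1}\phi+f)$.
\end{lemma}

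\begin{proof}
Let $T\phi=G*(pU^{p-1}\phi)$. Lemma \ref{riesz} gives
\begin{equation}\label{gain}
\|T\phi\|_{\min\{b+1,n\}}\le C_b|\phi|_b\qquad(b\ge0).
\end{equation}
Hence $T$ is compact on $X$. By iterating \eqref{gain}, any $\phi\in X$ with $T\phi=\phi$ is $O(U)$, and so solves \eqref{kernel}. Therefore $\ker(I-T)=\mathcal Z$.

For $\phi\in X$ and $Z\in\mathcal Z$ put $(\phi,Z)=\int pU^{p-1}\phi Z$. Let $P:X\to\mathcal Z$ be the projection defined by $(P\phi,Z)=(\phi,Z)$. Fubini's theorem and $TZ=Z$ give $(G*f,Z)=\int fZ$, and likewise $(T\phi,Z)=(\phi,Z)$. Thus
\begin{equation}\label{projected}
\phi-T\phi+P\phi=G*f\quad\Longrightarrow\quad (P\phi,Z)=\int fZ\quad\text{for all }Z\in\mathcal Z.
\end{equation}
When $f=0$ this forces $P\phi=0$, hence $\phi\in\mathcal Z$, hence $\phi=0$. By the Fredholm alternative, $S=(I-T+P)^{-1}$ exists.

The last assertion follows from \eqref{projected}. For the estimate, we have $\|P\phi\|_n\le C|\phi|_0\le C|f|_{a+2m}$. It remains to apply Lemma \ref{riesz}, and \eqref{gain} at most $n$ times, in the identity $\phi=G*f-P\phi+T\phi$.
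\end{proof}

We now dilate so that every bubble has scale one. If $u$ solves
\begin{equation}\label{dilated}
(-\Delta)^mu=K(|y|/\lambda)u^p,
\end{equation}
then $\lambda^{n/2}u(\lambda y)$ solves the equation in \eqref{flat}. Put
\[
e=(\sqrt{1-h^2},0,h,0,\dots,0),\qquad e'=(-h,0,\sqrt{1-h^2},0,\dots,0),\qquad x=\rho e.
\]
In the variable $z=y-x$, the bubbles are centered at $z_g=gx-x$, $g\in\Gamma$. Each $g$ is a rotation through $2\pi j/k$, where $-k/2<j\le k/2$, followed by $\epsilon_g\in\{0,1\}$ reflections in $y_3$. Then
\begin{equation}\label{distance}
|z_g|^2=4\rho^2(1-h^2)\sin^2\frac{\pi j}k+4\rho^2h^2\epsilon_g.
\end{equation}
Since $kh\to\infty$, we have $|z_g|\ge2d$ for $g\ne\id$, where
\[
d=\rho\sqrt{1-h^2}\,\sin\frac\pi k\asymp\frac\mu k=\mu^{l/n}.
\]

Let $\phi\in X$ with $|\phi|\le U/2$. Define
\begin{gather*}
w=U+\phi,\qquad w_g(z)=w\big(g^{-1}(z-z_g)\big),\qquad V=\sum_{g\ne\id}w_g,\\
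\widehat K(z)=K\Big(\frac{|x+z|}\lambda\Big),\qquad Q=\widehat K\,\frac{(\sum_gw_g)^p}{\sum_gw_g^p}.
\end{gather*}
By the observation \eqref{idea} with $v(y)=w(y-x)$, if $(-\Delta)^mw=Qw^p$ then
\begin{equation}\label{sum}
u(y)=\sum_gw_g(y-x)=\sum_gw(g^{-1}y-x)
\end{equation}
solves \eqref{dilated}. The equation for $w$ is $(-\Delta)^m\phi-pU^{p-1}\phi=E$, where, by Taylor's formula,
\begin{equation}\label{E}
E:=Qw^p-U^p-pU^{p-1}\phi=(Q-1)w^p+O(U^{p-2}\phi^2).
\end{equation}
The reflections in $y_2,y_4,\dots,y_N$ fix $x$ and normalize $\Gamma$. Hence $E\in X$ and $u\in H_{s,k}$.

To estimate $E$, let $\B=\{|z|<d\}$ and put
\[
\theta=\frac{\la z\ra}d,\qquad
q=\begin{cases}\theta^n&\text{in }\B,\\ \theta^{p-1}&\text{outside }\B.\end{cases}
\]

\begin{lemma}\label{error}
The following estimates hold uniformly for $|\phi|\le U/2$.
\begin{itemize}
\item[(a)] $|\widehat K-1|+|Q-1|\le Cq$ in $\R^N$.
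\item[(b)] $V\le CqU$ and $Q=\widehat K+pV/w+O(\theta^{n+3})$ in $\B$.
\item[(c)] $|qU^p|_{a+2m}\le Cd^{-\min\{n,N-a\}}$ for $0<a\le n+\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $w_g\asymp\la z-z_g\ra^{-n}$. In $\B$ we have $|z-z_g|\ge|z_g|/2$, so \eqref{sum1} gives $V\le Cd^{-n}\le CqU$. Also $|\widehat K-1|\le C\mu^{-l}\la z\ra^l\le Cq$ there, because $\mu^{l}\asymp d^{n}$ and $l<n$. Since $\sum_{g\ne\id}w_g^p\le V^p$,
\[
Q=\widehat K\,\frac{(1+V/w)^p}{1+\sum_{g\ne\id}(w_g/w)^p}=\widehat K+p\frac Vw+O(q^2+q^p)\quad\text{in }\B.
\]
Both $2n$ and $np=n+4m$ are at least $n+3$. This proves (b), and (a) in $\B$.

Outside $\B$ we have $\theta\ge1$. Apply \eqref{sum2} with the exponents $n$ and $np$. The powers of $R=\min_g\la z-z_g\ra\le\la z\ra$ cancel in the quotient, leaving
\[
|Q|\le C(1+R/d)^{p-1}\le C\theta^{p-1}.
\]
This completes (a).

For (c), let $b=N-a$. Then $b\ge2m-\frac12\ge\frac{4m}3\ge p-1$. Hence $q\le Cd^{-\min\{n,b\}}\la z\ra^b$ everywhere, and (c) follows.
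\end{proof}

The three obstructions in Lemma \ref{linear} are the components of
\[
F=(F_1,F_2,F_3)=\Big(\int E\,e\cdot\nabla U,\ \ \int EZ_0,\ \ -\int E\,e'\cdot\nabla U\Big).
\]
Both $E$ and $F$ depend on $(\phi,\xi)$. Let $\Pi:\R^3\to\mathscr D$ be the nearest point projection.

\begin{proposition}\label{fixed}
For large $k$ there are $\xi\in\mathscr D$ and $\phi\in X$, with $|\phi|\le U/2$, such that
\[
\phi=S(G*E),\qquad \xi=\Pi(\xi-F).
\]
Moreover $|E|_{N+1/2}\le C$, and for each fixed $a\in(0,n)$,
\begin{equation}\label{phi}
\|\phi\|_a=O\big(d^{-\min\{n,N-a\}}\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $\varepsilon=k/\mu\asymp d^{-1}$ and $\mathcal A=\{\phi\in X:|\phi|\le\varepsilon U\}$. This set is closed and convex. For $\phi\in\mathcal A$, \eqref{E} and Lemma \ref{error}(a) give
\begin{equation}\label{Ebound}
|E|\le C\big(qU^p+\varepsilon U^{p-1}|\phi|\big).
\end{equation}
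By Lemmas \ref{linear} and \ref{error}(c) with $a=n+\frac12$,
\[
\|S(G*E)\|_n\le C|E|_{N+1/2}\le C\varepsilon^{3/2}.
\]
So for large $k$ the map
\[
(\phi,\xi)\longmapsto\big(S(G*E),\ \Pi(\xi-F)\big)
\]
sends $\mathcal A\times\mathscr D$ into itself. The functions $G*E$ are bounded in $\|\cdot\|_n$, so they lie in a compact subset of $X$. For each $z$, the value $E(z)$ is continuous in $(\phi,\xi)$. By dominated convergence the same holds for $F$ and for $(G*E)(z)$, and by compactness it holds for $G*E$ as an element of $X$. Schauder's theorem now gives a fixed point.

At the fixed point $\|\phi\|_n<\infty$. For $0<a<n$, \eqref{Ebound} and the same two lemmas yield
\[
\|\phi\|_a\le Cd^{-\min\{n,N-a\}}+C\varepsilon\|\phi\|_a.
\]
Absorbing the last term proves \eqref{phi}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec3}

From now on $(\phi,\xi)$ is the fixed point of Proposition \ref{fixed}. We have to show that $F=0$. To the accuracy needed, the other bubbles act only through the value and the gradient at the origin of
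\[
V_0(z)=\sum_{g\ne\id}U(z-z_g).
\]

\begin{lemma}\label{moments}
We have
\begin{align*}
\int EZ_0&=\int(\widehat K-1)U^pZ_0-\frac n2V_0(0)\int U^p+O(d^{-n-1}),\\
\int E\,\nabla U&=\int(\widehat K-1)U^p\nabla U-\nabla V_0(0)\int U^p+O(d^{-n-3}\log d).
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{E} and Lemma \ref{error}(a),(b),
\[
E=(\widehat K-1)U^p+\mathbf 1_{\B}\,pU^{p-1}V+O(E_1+E_2),
\]
where
\[
E_1=qU^{p-1}|\phi|+U^{p-2}\phi^2,\qquad
E_2=\big(\mathbf 1_{\B}\,\theta^{n+3}+\mathbf 1_{\R^N\setminus\B}\,\theta^{p-1}\big)U^p.
\]
Take $a=\frac{n+1}2$. Since $n\ge3$ and $N\ge n+2$, Lemma \ref{error}(c) and \eqref{phi} give
\begin{equation}\label{half}
|qU^p|_{a+2m}+\|\phi\|_a\le Cd^{-\frac{n+3}2}.
\end{equation}
Hence $E_1U\le Cd^{-n-3}\la z\ra^{-N-1}$. Next, $E_2U\le Cd^{-n-3}\la z\ra^{1-N}$ in $\B$, and $E_2U\le C\theta^{p-1}\la z\ra^{-2N}$ outside $\B$, where $p-1<N$. Therefore
\[
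\int E_2U\le Cd^{-n-2},\qquad \int E_2U\la z\ra^{-1}\le Cd^{-n-3}\log d.
\]
As $|Z_0|+\la z\ra|\nabla U|\le CU$, the terms $E_1$ and $E_2$ contribute only to the stated errors.

It remains to treat the term containing $V$. By \eqref{sum1} and \eqref{half}, in $\B$ we have
\[
|\nabla^iV_0|\le Cd^{-n-i}\quad(0\le i\le3),\qquad
|\nabla^i(V-V_0)|\le C\|\phi\|_ad^{-a-i}\le Cd^{-n-2-i}\quad(i=0,1).
\]
Consequently, in $\B$,
\[
V(z)=V_0(0)+O(d^{-n-1}\la z\ra),\qquad
\frac{V(z)-V(-z)}2=z\cdot\nabla V_0(0)+O(d^{-n-3}\la z\ra^3).
\]
Integrate the first expansion against $pU^{p-1}Z_0$. Integrate the second against $pU^{p-1}\nabla U=\nabla(U^p)$, which is odd and so sees only the odd part of $V$. The lemma follows, because integration by parts gives
\[
\int_{\B}pU^{p-1}Z_0=-\frac n2\int U^p+O(d^{-2}),\qquad
\int_{\B}z_i\,\partial_j(U^p)=-\delta_{ij}\int U^p+O(d^{-2}),
\]
while $\int\la z\ra U^p<\infty$ and $\int_{\B}\la z\ra^3|\nabla(U^p)|\le C\log d$.
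\end{proof}

The curvature enters through the function
\[
M(s)=\frac{c_0}{m^*}\int|s+z_1|^lU^{m^*}.
\]
It is even and of class $C^2$, with $M''>0$ and $M(0)=A/2$.

\begin{proposition}\label{expansion}
As $k\to\infty$,
\begin{align}
\mu^lF_1&=\Lambda^{-l}M'(s)+O(\mu^{-1}),\label{F1}\\
\mu^lF_2&=\Lambda^{-l}\big(lM(s)-sM'(s)\big)-\frac n2B_0B_1\Lambda^{-n}+o(1),\label{F2}\\
\frac{\mu^{l+1}}hF_3&=\frac n2B_0B_1\Lambda^{-n-1}\Big(1-\Big(\frac{h_0}t\Big)^{n+1}\Big)+o(1).\label{F3}
\end{align}
\end{proposition}

\begin{proof}
Since $K$ is bounded, the expansion in $(\mathbf K)$ holds for all $r\ge0$. Also $|x+z|-\lambda=s+e\cdot z+O(|z|^2/\mu)$ for all $z$. Hence
\[
\widehat K(z)-1=-c_0\lambda^{-l}|s+e\cdot z|^l+O\big(\mu^{-l-1}\la z\ra^{l+1}\big)\quad\text{in }\R^N.
\]
Now $m^*U^p\nabla U=\nabla(U^{m^*})$, $m^*U^pZ_0=\operatorname{div}(zU^{m^*})$ and $l+1<N$. Integrating by parts, we get
\begin{align*}
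\int(\widehat K-1)U^p\,e\cdot\nabla U&=\lambda^{-l}M'(s)+O(\mu^{-l-1}),\\
\int(\widehat K-1)U^pZ_0&=\lambda^{-l}\big(lM(s)-sM'(s)\big)+O(\mu^{-l-1}).
\end{align*}
The third integral, $\int(\widehat K-1)U^p\,e'\cdot\nabla U$, is exactly zero, because $e'\perp x$ and so $\widehat K$ is even in the direction $e'$.

Insert these formulas and Lemma \ref{interaction} into Lemma \ref{moments}. The errors of that lemma are negligible. Indeed $d^{-n-1}=o(\mu^{-l})$, and
\[
\frac{\mu^{l+1}}h\,d^{-n-3}\log d\asymp\frac{k\log d}{h\,d^2}\asymp k^{\frac{2n}{n+1}-\frac{2l}{n-l}}\log k\longrightarrow0,
\]
since $l>n^2/(2n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The identity $\xi=\Pi(\xi-F)$ leaves three possibilities for each $i$: either $F_i=0$; or $F_i<0$ and $\xi_i$ is the right endpoint of its interval; or $F_i>0$ and $\xi_i$ is the left endpoint. So $F_i=0$ as soon as its expansion is positive at the right endpoint and negative at the left one.

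This applies to \eqref{F1}, as $M'(-1)<0<M'(1)$. Thus $F_1=0$, and then $s=O(\mu^{-1})$. Now \eqref{F2} becomes
\[
\mu^lF_2=\frac{lA}2\Lambda^{-n}\big(\Lambda^{n-l}-\Lambda_0^{n-l}\big)+o(1).
\]
Hence $F_2=0$ and $\Lambda\to\Lambda_0$. In the same way \eqref{F3} gives $F_3=0$ and $t\to h_0$. Finally $r-1=s/\lambda=O(\mu^{-2})$.

The vectors $e,e'$ span the $(z_1,z_3)$-plane, so $\int EZ=0$ for all $Z\in\mathcal Z$. By Lemma \ref{linear},
\[
w=G*(U^p+pU^{p-1}\phi+E)=G*(Qw^p).
\]
Here $Qw^p=O(\la z\ra^{-N-1/2})$, so $w\in D^{m,2}$ and $(-\Delta)^mw=Qw^p$. Also $w\ge U/2>0$. Therefore \eqref{sum} is a positive solution of \eqref{dilated}, and
\[
u_k(y)=\lambda^{n/2}u(\lambda y)=W_{r,h,\Lambda\mu}(y)+\omega_k(y),\qquad
\omega_k(y)=\lambda^{n/2}\sum_g\phi(\lambda g^{-1}y-x),
\]
solves \eqref{flat}, with $\omega_k\in H_{s,k}\cap D^{m,2}\cap C$. Since $\lambda\asymp\mu$ and $\tau\le1$, estimate \eqref{phi} with $a=\frac n2+1$ gives
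\[
\|\omega_k\|_{*,k}\le C\|\phi\|_{\frac n2+1}\le Cd^{-\frac n2-1}\le C\mu^{-\frac l2-\frac ln}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The solution \eqref{sum} is $\Gamma$-invariant. It is not radial, because $u(x)\ge U(0)/2$ while $u(0,0,\rho,0,\dots,0)\le Ck\rho^{-n}\to0$. It is bounded below on each of the $2k$ disjoint unit balls about the points $gx$. By the Sobolev inequality, its energy satisfies
\[
\frac mN\|u\|_{D^{m,2}}^2\ge c\|u\|_{L^{m^*}}^2\ge ck^{2/m^*}.
\]
Dilation and stereographic projection preserve the energy. For fixed $k$ we have $u_k\asymp\la y\ra^{-n}$, so the corresponding solution of \eqref{sphere} is positive on the whole sphere.
\end{proof}

\appendix

\section{Interaction expansions}\label{appA}

\begin{lemma}\label{interaction}
As $k\to\infty$, we have $e\cdot\nabla V_0(0)=O(\mu^{-l-1})$ and
\begin{align*}
V_0(0)&=c_{N,m}B_1\Lambda^{-n}\mu^{-l}\big(1+o(1)\big),\\
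e'\cdot\nabla V_0(0)&=\frac n2c_{N,m}B_1\Lambda^{-n-1}\frac h{\mu^{l+1}}\Big(1-\Big(\frac{h_0}t\Big)^{n+1}+o(1)\Big).
\end{align*}
\end{lemma}

\begin{proof}
We write $\sim$ when the ratio tends to $1$. We use \eqref{distance} and dominated convergence, which applies because $|\sin\alpha|\ge2|\alpha|/\pi$ for $|\alpha|\le\pi/2$. The upper circle gives
\[
\sum_{\epsilon_g=0,\ g\ne\id}|z_g|^{-n}\sim\Big(\frac k\rho\Big)^n\sum_{j\ne0}|2\pi j|^{-n}=B_1\Big(\frac k\rho\Big)^n\sim B_1\Lambda^{-n}\mu^{-l}.
\]
The lower circle gives a Riemann sum of mesh $\pi/(kh)\to0$: for $a>1$,
\[
\sum_{\epsilon_g=1}|z_g|^{-a}\sim(2\rho h)^{-a}\,\frac{kh}\pi\,I_a,\qquad I_a=\int_{\R}\frac{d\eta}{(1+\eta^2)^{a/2}}.
\]
For $a=n$ this is $O((kh)^{1-n}\mu^{-l})=o(\mu^{-l})$, which proves the formula for $V_0(0)$. For $a=n+2$ we use $I_{n+2}=\frac{n-1}nI_n$ and $kh^{-n-1}=k^nt^{-n-1}$ to obtain
\[
4\rho^2\sum_{\epsilon_g=1}|z_g|^{-n-2}\sim\frac{n-1}n\,\frac{B_2k}{\rho^nh^{n+1}}=B_1\Big(\frac k\rho\Big)^n\Big(\frac{h_0}t\Big)^{n+1}.
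\]
Since $|x+z_g|=|x|$ and the third coordinate of $z_g$ is $-2\rho h\epsilon_g$,
\[
e\cdot z_g=-\frac{|z_g|^2}{2\rho},\qquad
e'\cdot z_g=\frac h{2\rho\sqrt{1-h^2}}\big(|z_g|^2-4\rho^2\epsilon_g\big).
\]
The two remaining claims follow on inserting these identities into
\[
\nabla V_0(0)=nc_{N,m}\sum_{g\ne\id}\frac{z_g}{(1+|z_g|^2)^{(n+2)/2}}.\qedhere
\]
\end{proof}

\section{Basic estimates}\label{appB}

\begin{lemma}\label{lattice}
Let $a>1$, $z\in\R^N$ and $R=\min_g\la z-z_g\ra$. Then
\begin{gather}
\sum_{g\ne\id}|z_g|^{-a}\le Cd^{-a},\label{sum1}\\
\sum_g\la z-z_g\ra^{-a}\asymp R^{-a}\min\{k,1+R/d\}.\label{sum2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{distance}, $|z_g|\asymp|j|d$ if $\epsilon_g=0$, and $|z_g|\ge c(1+|j|)d$ if $\epsilon_g=1$. This gives \eqref{sum1}. For \eqref{sum2} we may assume, by symmetry, that $0$ is a center nearest to $z$. Then $|z-z_g|\ge\max\{|z|,|z_g|/2\}$, so
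\begin{equation}\label{cell}
\la z-z_g\ra\asymp\la z\ra+|z_g|=R+|z_g|.
\end{equation}
The sum is therefore comparable to $\sum_{0\le j\le k/2}(R+jd)^{-a}$. The terms with $j\le R/d$ give the lower bound. For the upper bound, this sum is at most $kR^{-a}$, and also at most $R^{-a}+CR^{1-a}/d$ by comparison with an integral.
\end{proof}

The next estimate is standard; compare \cite{WY,GL}.

\begin{lemma}\label{riesz}
If $a>0$, $a\ne n$ and $|f|_{a+2m}<\infty$, then $G*f\in C^1$ and
\[
\|G*f\|_{\min\{a,n\}}\le C_a|f|_{a+2m}.
\]
\end{lemma}

\begin{proof}
The kernels $G$ and $\nabla G$ are bounded by $C|z|^{-\beta}$ with $\beta=n$ and $\beta=n+1$ respectively. Put $b=a+2m$. In both cases $\beta<N<\beta+b$ and $b\ne N$. The integral $\int|y-z|^{-\beta}\la z\ra^{-b}\,dz$ is bounded for $|y|\le1$. For $|y|>1$, the regions $|z-y|<|y|/2$ and $|z|>2|y|$ contribute at most $C|y|^{N-\beta-b}$. The rest contributes at most
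\[
C|y|^{-\beta}\int_{|z|\le2|y|}\la z\ra^{-b}\,dz\le C|y|^{-\beta+\max\{N-b,0\}}.
\]
As $N-b=n-a$, this is the claim.
\end{proof}

\section{Optimality of the rate for the radius}\label{appC}

\begin{proposition}\label{sharp}
Let $l$ be as in $(\mathbf K)$ and $1-l/n<\tau\le1$. There is a positive $K\in C^1$ satisfying $(\mathbf K)$, with $K'$ of compact support, for which the following holds. Let $u_k=W_{r_k,h_k,\Lambda_k\mu_k}+\omega_k\in H_{s,k}$ solve \eqref{flat}. If $\Lambda_k$ and $h_kk^{\frac{n-1}{n+1}}$ have positive limits and $\|\omega_k\|_{*,k}=o(\mu_k^{-l/2})$, then $r_k-1$ is not $o(\mu_k^{-2})$.
\end{proposition}

\begin{proof}
Choose $K$ with $K(1)=1$ and
\[
J(r):=-rK'(r)=|r-1|^{l-2}(r-1)+|r-1|^l\quad\text{near }r=1.
\]
Then $(\mathbf K)$ holds with $c_0=1/l$. We use the notation of Section \ref{sec2}, write $u$ for the corresponding solution of \eqref{dilated}, and suppose that $s=\lambda(r_k-1)=o(\mu^{-1})$.

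We first recall the Kazdan--Warner identity
\begin{equation}\label{KW}
\mathcal J:=\int J(|y|/\lambda)u^{p+1}=0.
\end{equation}
For fixed $k$, Lemma \ref{riesz} gives $\|u\|_{n/2+\tau}<\infty$, which justifies the following computation. Put $u^{(\nu)}(y)=\nu^{n/2}u(\nu y)$. By the symmetry of $(-\Delta)^m$,
\[
\int K(|y|/\lambda)u^pu^{(\nu)}=\int K(\nu|y|/\lambda)(u^{(\nu)})^pu.
\]
Differentiate at $\nu=1$, where $(p+1)u^p\partial_\nu u^{(\nu)}=\operatorname{div}(yu^{p+1})$, and integrate by parts. This gives $\mathcal J=\frac{p-1}{p+1}\mathcal J$, and \eqref{KW} follows.

By symmetry, the integral in \eqref{KW} also vanishes over the cell $x+\Omega$, where
\[
\Omega=\{z:|z|\le|z-z_g|\text{ for all }g\}\supset\B.
\]
Put $\psi(z)=u(x+z)-U(z)$ and $\kappa=\tau-1+l/n>0$. Since $d^{1-l/n}\asymp k^{l/n}$, we have $\min\{k,1+\la z\ra/d\}\le C\la z\ra^{1-l/n}$. So \eqref{sum1}, \eqref{sum2} and \eqref{cell} give, for each $b\in(1,n]$,
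\[
|\psi|\le Cd^{-b}\la z\ra^{b-n}+o(\mu^{-l/2})\la z\ra^{-n/2-\kappa}\quad\text{in }\Omega.
\]
Taking first $b=\frac n2+1$ and then $b$ slightly less than $\frac n2$, we find
\[
\int_\Omega\Big(\frac{\la z\ra}\mu\Big)^{l/2}U^p|\psi|=o(\mu^{-l}),\qquad \int_\Omega|\psi|^{p+1}=o(\mu^{-l}).
\]
Now $|J(|x+z|/\lambda)|\le C\min\{1,(\la z\ra/\mu)^{l/2}\}$, because $l-1\ge l/2$. Also $\int_{\R^N\setminus\B}U^{p+1}=O(d^{-N})=o(\mu^{-l})$. Hence
\begin{equation}\label{contradiction}
\int_{\B}J(|x+z|/\lambda)U^{p+1}=o(\mu^{-l}).
\end{equation}

On the other hand, let $\eta=|x+z|-\lambda$, so that $\eta\ge s+e\cdot z$. The function $|\eta|^{l-2}\eta$ is odd and increasing in $\eta$. So the left side of \eqref{contradiction} equals
\[
\lambda^{1-l}\int_{\B}|\eta|^{l-2}\eta\,U^{p+1}+\lambda^{-l}\int_{\B}|\eta|^lU^{p+1}\ge-C\lambda^{1-l}|s|+c\lambda^{-l}
\]
with $c>0$. Since $s=o(\mu^{-1})$, this contradicts \eqref{contradiction}.
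\end{proof}

\end{document}
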